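\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cm}{\mathcal M}
\newcommand{\cmbar}{\overline{\mathcal M}}
\newcommand{\cmt}{\widetilde{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Aut}{\operatorname{Aut}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{On the tautological ring of compactified universal Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a fine compactification, over $\cmbar_{g,n}$, of the universal Jacobian or of one of its fiber powers. We show:

\begin{thm}\label{socle}
$R_0(X)\cong\Q$.
\end{thm}

Thus a tautological zero-cycle on $X$ is determined, up to rational equivalence, by its degree. This holds in every genus, for every degree of the line bundles and every stability condition. The same argument locates the tautological cycles of higher dimension.

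\begin{thm}\label{star}
Every class in $R_j(X)$ vanishes over the locus of stable curves with fewer than $2g-2+n-j$ components of geometric genus $0$.
\end{thm}

\subsection{Background on compactified Jacobians}\label{background}
We work over the complex numbers, and Chow groups have rational coefficients. Assume $n\geq1$ and $2g-2+n>0$, and fix $r\geq1$.

Let $\fP_{g,n}$ be the stack of tuples $(C,p_1,\dots,p_n,L_1,\dots,L_r)$, where $C$ is a prestable $n$-pointed curve of genus $g$ and the $L_k$ are line bundles on $C$ trivialized at $p_1$. It is smooth over the stack of prestable curves. The \emph{type} of a tuple is the dual graph of $C$ together with the multidegrees of the $L_k$. By a \emph{fine compactification} we mean a nonempty irreducible open substack $X\subset\fP_{g,n}$ with the following properties.
\begin{enumerate}
\item[(i)] Every unstable component of a curve in $X$ is a \emph{bridge}, that is, an unmarked smooth rational curve with two nodes.
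\item[(ii)] Whether a tuple belongs to $X$ depends only on its type.
\item[(iii)] Stabilization $X\to\cmbar_{g,n}$ is representable and proper.
\end{enumerate}
Then $X$ is a smooth proper Deligne--Mumford stack of dimension $3g-3+n+rg$, in which the singular curves form a normal crossings divisor. The complement of this divisor is the fiber product over $\cm_{g,n}$ of the universal Picard varieties of some degrees $d_1,\dots,d_r$.

For $r=1$ these are the fine compactified universal Jacobians of \cite{KP,Me,PaT}, described by line bundles on quasistable curves. Given $r$ of them, one obtains a fine compactification of the fiber product by inserting the bridges of all the factors into a single curve. Bridges from different factors may follow one another in either order, or coincide.

For a type $\tau$ with graph $\Gamma$, let $X_\tau$ be the stack of objects of $X$ presented as a gluing along $\Gamma$ of prestable curves $C_v$, on which the $L_k$ have the degrees prescribed by $\tau$. It has a finite map $\iota_\tau:X_\tau\to X$. Each leg or half-edge $h$ gives a section of the universal curve over $X_\tau$. Let $\psi_h$ be the cotangent line class along this section, and let $\xi_h^k$ be the restriction of $c_1(L_k)$. Each vertex $v$ gives a family $\pi_v:C_v\to X_\tau$ and classes
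$$
\kappa_{a,b}(v)=\pi_{v*}\Big(c_1(\omega_{\log})^a\prod_{k=1}^r c_1(L_k)^{b_k}\Big).
$$
Following \cite{BHPSS}, the \emph{tautological ring} $R^*(X)\subset A^*(X)$ is the span of the images under the $\iota_{\tau*}$ of all monomials in these classes. We write $R_j(X)$ for its part of dimension $j$. It contains the theta divisors and the pullback of $R^*(\cmbar_{g,n})$. By Grothendieck--Riemann--Roch it also contains the Brill--Noether classes.

\subsection{What survives of the Gorenstein property?}\label{gor}
Hain and Looijenga asked whether $R^*(\cmbar_{g,n})$ satisfies Poincar\'e duality \cite{HL}. It does not when $g\geq2$ and $2g+n\geq24$ \cite{PeT,Ca}, and the corresponding conjecture for $\cm_g$ is also false \cite{Pi}. The part of the question concerning the socle does have a positive answer. Graber and Vakil proved the following by writing tautological classes in terms of Hurwitz cycles and then degenerating the branch points.

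\begin{thm}[\cite{GV1,GV2}]\label{gv}\
\begin{enumerate}
\item[(a)] $R_0(\cmbar_{g,n})\cong\Q$.
\item[(b)] Every class in $R_j(\cmbar_{g,n})$ vanishes on the locus of curves with fewer than $2g-2+n-j$ components of geometric genus $0$.
\end{enumerate}
\end{thm}

Theorems \ref{socle} and \ref{star} answer the corresponding questions for Jacobians. We deduce them from Theorem \ref{gv}, and we need no new relation on the moduli space of curves. Poincar\'e duality fails for $X$ whenever it fails for $\cmbar_{g,n}$; see Remark \ref{notgor}.

Over smooth curves, comparing the Jacobian with powers of the curve is classical. Yin used this comparison to relate the two tautological rings \cite{Y}. At the boundary the Abel map is undefined, and the curves of $X$ acquire components that $\cmbar_{g,n}$ does not see. The closest work in that setting is that of Bae, Molcho and Pixton \cite{BMP}, who study pushforwards of tautological classes from compactified Jacobians to $\cmbar_{g,n}$. Pushforwards alone do not give Theorem \ref{socle}, for the following reason.

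\begin{rem}
The map $A_0(X)\to A_0(\cmbar_{g,n})$ can have a very large kernel. If $g=1$ and $n+r=11$, then $X$ is birational to $\cmbar_{1,11}$, which carries a nonzero holomorphic $11$-form. Hence $A_0(X)$ is infinite-dimensional by the theorems of Mumford and Roitman (compare the discussion of $\cmbar_{1,11}$ in \cite{GV1}). If $n=1$, the coarse space of the base is a rational curve.
\end{rem}

\section{The Abel map at the boundary}

By a \emph{modification} we mean a map $b:\cmt\to\cmbar_{g,N}$ obtained by successively blowing up smooth closed boundary strata. The stack $\cmt$ is smooth, and the complement of $\cm_{g,N}$ in it is a normal crossings divisor. By the blow-up formula, $b_*$ is an isomorphism on $A_0$. Any finite collection of subdivisions of the boundary cones of $\cmbar_{g,N}$ is refined by a modification: one takes barycentric subdivisions and applies the theorem of De Concini and Procesi \cite{DP}.

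Resolutions of the following kind are due to Holmes \cite{H}, Marcus and Wise \cite{MW}, and Abreu and Pacini \cite{AP}; see also \cite{HMPPS}. We include a proof that applies to every fine compactification.

\begin{prop}\label{resolve}
Let $X$ be a fine compactification over $\cmbar_{g,N}$. Let $a^1,\dots,a^r\in\Z^N$ satisfy $\sum_i a^k_i=d_k$. Then the section $s$ of $X$ over $\cm_{g,N}$ given by $L_k=\cO(\sum_i a_i^kp_i)$, normalized at $p_1$, extends to a morphism $\cmt\to X$ for some modification $\cmt$.
\end{prop}

\begin{proof}
Fix a stable curve, and let $E$ be its set of nodes. Choose a small \'etale chart $U$ around it, with a smooth map $(t_e):U\to\A^E$, such that the node $e$ has local equation $uv=t_e$. We may assume that $S=\{t=0\}$ is irreducible, and that the nodes, branches and components of the curves over $S$ have no monodromy. For a smooth cone $\sigma\subset\R^E_{\geq0}$ of full dimension, let $U_\sigma\to U$ be the pullback of the corresponding toric chart. Its boundary coordinates $z_i$ are Laurent monomials in the $t_e$, and its stratum $\{z=0\}$ is a copy of $S$.

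Take a total ordering of the group of Laurent monomials for which every $t_e>1$. Call $\sigma$ \emph{adapted} if every $z_i>1$. By Perron's lemma, any finite set of monomials greater than $1$ is regular on some adapted $U_\sigma$. It follows that the local rings of the adapted $U_\sigma$ at the generic point of $S$ form a directed system whose union is a valuation ring. By (iii), $s$ extends over this valuation ring. It therefore extends over one of the local rings, say $O$, belonging to a cone $\sigma$.

This extension is described by monomials. By (i), its curve is obtained from the stable curve by replacing each node $e$ with a chain of bridges. The chain is specified by a factorization of $t_e$ into the smoothing parameters of its nodes. Since $O$ is factorial, these parameters are monomials in the $z_i$ up to units. Next,
$$
L_k=\cO\Big(\sum_i a_i^kp_i+W_k\Big),
$$
where $W_k$ is a Cartier divisor lying over the boundary. Near the smooth points of a component $w$ of the closed fiber, $W_k$ is the divisor of a Laurent monomial $\mu_k(w)$. At a node $uv=t$ joining $w$ to $w'$, a function invertible off the boundary is a unit times a Laurent monomial in $u$, $v$ and the $z_i$. So the Cartier condition there says exactly that $\mu_k(w)/\mu_k(w')$ is an integer power of $t$.

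The same factorizations and the same monomials $\mu_k(w)$ define a curve with line bundles over all of $U_\sigma$. This gives a map $U_\sigma\to\fP_{g,N}$ extending $s$, whose type is constant over each torus orbit. The preimage of $X$ is open, and by (ii) it is a union of preimages of orbits. It contains the generic point of $S$, so it meets the preimage of every orbit. Hence it is all of $U_\sigma$.

The space of orderings is compact, and being adapted to a given cone is an open condition. Thus finitely many of the cones just found serve for all orderings. These cones cover $\R^E_{\geq0}$, as one sees from the orderings defined by vectors with $\Q$-linearly independent entries. Cover $\cmbar_{g,N}$ by finitely many charts $U$, and choose a modification refining all the resulting cones. Then $s$ extends locally on it, and the extensions glue by (iii).
\end{proof}

\subsection{}\label{strata}
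Let $Y$ be a smooth proper Deligne--Mumford stack with a normal crossings \emph{boundary}, whose complement we call the \emph{interior}. Let $Y^{(c)}$ parametrize a point of $Y$ together with an ordered $c$-tuple of distinct boundary branches through it. A \emph{stratum} of $Y$ will mean a finite \'etale cover $Z$ of a union of components of some $Y^{(c)}$. It is smooth and has its own normal crossings boundary, and its strata are again strata of $Y$.

The normal bundle of $\iota_Z:Z\to Y$ splits into line bundles. We call their first Chern classes $\nu_1,\dots,\nu_c$ the \emph{normal classes} of $Z$. Let $B^*(Y)$ be the span of the classes $\iota_{Z*}P(\nu_1,\dots,\nu_c)$, where $Z$ is a stratum and $P$ is a polynomial. By \cite{MPS}, this is the image of the ring of piecewise polynomial functions on the boundary cones, and these functions are compatible with pullback \cite{HS}. We use the following consequence.
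\begin{enumerate}
\item[($*$)] $B^*(Y)$ is a subring of $A^*(Y)$. If $f:Y\to Y'$ maps the interior into the interior, then $f^*B^*(Y')\subset B^*(Y)$.
\end{enumerate}
We also use repeatedly that two divisor classes which agree on the interior differ by a combination of boundary divisors.

Now let $Z$ be a connected stratum of a modification $\cmt$. Its interior dominates the locus of curves with some dual graph $\Gamma$. Put $\cmbar_\Gamma=\prod_v\cmbar_{g_v,n_v}$. Since $Z$ is normal, it maps to the normalization $[\cmbar_\Gamma/\Aut\Gamma]$ of the closure of this locus. After replacing $Z$ by a connected finite \'etale cover, we obtain a surjection $b_Z:Z\to\cmbar_\Gamma$. Write $R^*(\cmbar_\Gamma)$ for the span of exterior products of tautological classes. The next statement is a form of the calculus of decorated logarithmic strata in \cite{PRSS}.

\begin{prop}\label{move}
Every class in $B^*(\cmt)\cdot b^*R^*(\cmbar_{g,N})$ is a linear combination of classes $\iota_{Z*}b_Z^*\gamma$ with $\gamma\in R^*(\cmbar_\Gamma)$.
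\end{prop}

\begin{proof}
Pullback along a gluing map takes tautological classes to sums of exterior products of tautological classes \cite{GP}. It therefore suffices to treat
$$
\iota_{Z*}\big(P(\nu_1,\dots,\nu_c)\,b_Z^*\gamma\big),\qquad \gamma\in R^*(\cmbar_\Gamma).
$$
We use induction on the degree of $P$.

Along the interior of $Z$, the smoothing parameter of an edge $e=\{h,h'\}$ of $\Gamma$ is a unit times $\prod_i z_i^{m_{ei}}$, where the $z_i$ are equations of the $c$ boundary branches. Thus, on the interior of $Z$,
$$
b_Z^*(-\psi_h-\psi_{h'})=\sum_{i=1}^c m_{ei}\,\nu_i .
$$
The columns of $(m_{ei})$ generate the rays of a smooth cone, so the matrix has rank $c$. Hence each $\nu_i$ is a class in $b_Z^*R^1(\cmbar_\Gamma)$ plus a combination of boundary divisors of $Z$.

Substitute this expression for one factor in each nonconstant monomial of $P$. The first summand is absorbed into $\gamma$. Each boundary divisor is, up to a rational factor, the image of a stratum $Z'$, on which the $\nu_i$ restrict to normal classes. After a finite \'etale cover, the map $Z'\to\cmbar_\Gamma$ factors as $b_{Z'}$ followed by a gluing map, so the pullback of $\gamma$ has the required form. In both cases the degree of $P$ has dropped.
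\end{proof}

\section{Proofs of Theorems \ref{socle} and \ref{star}}

We first remove the decorations by adding marked points. We then pass to the moduli space of curves by an Abel map.

\subsection{}\label{tower}
The universal curve $X_1$ over $X$ is a fine compactification over $\cmbar_{g,n+1}$. Indeed, a point of a curve gives a new marking. If the point is a node or an old marking, we insert a rational component there, on which all $L_k$ are trivial. This is the usual description of the universal curve over a stack of prestable curves (see \cite{BS}). The inserted component cannot be confused with a bridge of the original curve, because some $L_k$ has nonzero degree on every such bridge. Otherwise the tuple would have infinitely many automorphisms. So $X_1$ is open in $\fP_{g,n+1}$, and it inherits (i)--(iii).

Iterating gives a tower $X_m$ with $X_0=X$, and projections $\rho_m:X_m\to X$. Let $T^*(X_m)\subset A^*(X_m)$ be the subring generated by $B^*(X_m)$ and by the classes $\psi_i$, $\xi_i^k$ at the markings. We write $T_j(X_m)$ for its part of dimension $j$. Pullback along a map forgetting some of the new markings preserves these rings. This follows from ($*$), since the classes $\psi_i$ and $\xi_i^k$ are compatible on the interiors.

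\subsection{}\label{reduce}
We claim that every class in $R_j(X)$ is a sum of classes in the spaces $\rho_{m*}T_j(X_m)$.

Call a class on a stratum $W$ of $X_m$ \emph{plain} if it is a polynomial in the normal classes of $W$, the boundary divisors of $W$, and restrictions of classes in $T^1(X_m)$. By Section \ref{strata} and the projection formula, a plain class pushes forward into $T^*(X_m)$.

Consider a decorating monomial on the stratum $Z=X_\tau$. An edge $e=\{h,h'\}$ defines a section of the universal curve, and so a map $Z\to X_1$. Near this section the boundary equation $t_e$ becomes $uv$, and the section is given by $u=v=0$. Thus $Z$ is a stratum of $X_1$. Its normal classes are $-\psi_h$, $-\psi_{h'}$, and the old normal classes of the other edges. Moreover $\xi^k_{n+1}$ restricts to $\xi_h^k=\xi_{h'}^k$. Doing this for each edge in turn, we realize $Z$ as a stratum of some $X_m$ on which all the $\psi_h$ and $\xi^k_h$ are plain.

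It remains to absorb the factors $\kappa_{a,b}(v)$, one at a time. Suppose that we have reached a stratum $W$ of $X_m$ with a map to $Z$ over $X$, such that each component of $W$ dominates a component of $Z$. The curve $W\times_{X_m}X_{m+1}$ over $W$ contracts onto the pullback of the universal curve over $Z$. Let $W'$ be the normalization of the strict transform of the part coming from $C_v$. Then $W'$ maps birationally to $C_v\times_ZW$.

The local equations $uv=t_e$ show that $W'$ is a stratum of $X_{m+1}$. On its interior, its normal classes are the pullbacks of those of $W$. Hence plain classes on $W$ pull back to plain classes on $W'$.

On $X_1$ we have $c_1(\omega_{\log})=\psi_{n+1}$ and $c_1(L_k)=\xi^k_{n+1}$. Their pullbacks under the contraction $X_{m+1}\to X_1$ lie in $T^1(X_{m+1})$. So $c_1(\omega_{\log})^a\prod_kc_1(L_k)^{b_k}$ pulls back to a plain class on $W'$. By flat base change, the pushforward of this class to $W$ is the pullback of $\kappa_{a,b}(v)$. The projection formula now lets us replace $W$ by $W'$ and remove one $\kappa$-factor. This proves the claim.

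\subsection{}\label{abel}
Fix $m$ and put $N=n+m+rg$. Label the last $rg$ markings $q_{ki}$, for $1\leq k\leq r$ and $1\leq i\leq g$. Apply Proposition \ref{resolve} to $X_{m+rg}$ and the line bundles
$$
L_k=\cO\big(q_{k1}+\dots+q_{kg}+(d_k-g)p_1\big),
$$
and then forget the $q_{ki}$. We obtain morphisms over $\cmbar_{g,n}$,
$$
\cmbar_{g,N}\xleftarrow{\ b\ }\cmt\xrightarrow{\ f\ }X_m .
$$
A general line bundle of degree $g$ has exactly one effective divisor, and this divisor is reduced. So $f$ is generically finite of degree $(g!)^r$, and
\begin{equation}\label{degree}
f_*f^*\alpha=(g!)^r\alpha\qquad\text{for all }\alpha\in A^*(X_m).
\end{equation}

By ($*$), $f^*B^*(X_m)\subset B^*(\cmt)$. On $\cm_{g,N}$ we have $f^*\psi_i=\psi_i$. Also $f^*\xi_i^k$ is a multiple of $\psi_1$ there, because the markings are disjoint. On $\cmt$ these identities hold up to boundary divisors. Hence Proposition \ref{move} applies, and for $\alpha\in T_j(X_m)$ we can write
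\begin{equation}\label{sum}
f^*\alpha=\sum\iota_{Z*}b_Z^*\gamma ,
\end{equation}
where each $\gamma$ is an exterior product of homogeneous tautological classes $\gamma_v$ and each summand has dimension $j$. By the projection formula, $b_{Z*}b_Z^*\gamma$ is a rational multiple of $\gamma$, possibly zero. Therefore
\begin{equation}\label{push}
b_*f^*\alpha\in R_j(\cmbar_{g,N}).
\end{equation}

\subsection{}
Take $j=0$. The map $f^*$ is injective by \eqref{degree}, and $b_*$ is injective on $A_0$. So \eqref{push} embeds $T_0(X_m)$ in $R_0(\cmbar_{g,N})$. By Theorem \ref{gv}(a), $\dim T_0(X_m)\leq1$.

If $\alpha\in T_0(X_m)$, multiply its pullback to $X_{m+1}$ by $\psi_{n+m+1}$. The product lies in $T_0(X_{m+1})$ and pushes forward to $(2g-2+n+m)\alpha$. The spaces $\rho_{m*}T_0(X_m)$ therefore increase with $m$, so their union has dimension at most one. By Section \ref{reduce} this union contains $R_0(X)$.

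To see that $R_0(X)\neq0$, consider the fiber of $X$ over a stable curve with trivalent dual graph and rational components. The fiber is proper and nonempty, and it is divided by type into finitely many locally closed pieces. Up to a finite quotient, each piece is a union of tori. A closed piece is proper, so it is zero-dimensional. If $\tau$ is its type, then $\iota_{\tau*}1$ is a tautological zero-cycle of positive degree. This proves Theorem \ref{socle}. \qed

\subsection{}
Now let $j$ be arbitrary, and consider a summand of \eqref{sum}. Let $j_v$ be the dimension of $\gamma_v$. Since $b_Z$ is surjective, $\sum_vj_v\leq j$. By Theorem \ref{gv}(b), $\gamma$ is represented by a cycle supported on curves with at least
$$
\sum_v(2g_v-2+n_v-j_v)\ \geq\ 2g-2+N-j
$$
components of geometric genus $0$. Hence $f^*\alpha$ is represented by a cycle lying over such curves.

Forgetting a marking and stabilizing removes at most one component of genus $0$. After forgetting $N-n$ markings, at least $2g-2+n-j$ of them remain. By \eqref{degree}, $\rho_{m*}\alpha$ is therefore supported over the stable $n$-pointed curves with at least this many components of genus $0$. Together with Section \ref{reduce}, this proves Theorem \ref{star}. \qed

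\begin{rem}\label{notgor}
Let $\pi:X\to\cmbar_{g,n}$ be the projection. Section \ref{reduce}, \eqref{degree} and \eqref{push} show that $\pi_*R^*(X)\subset R^*(\cmbar_{g,n})$; compare \cite{BMP}. Suppose that $\beta\in R^*(\cmbar_{g,n})$ is nonzero and pairs to zero with all tautological classes of complementary degree. By the projection formula, $\pi^*\beta$ pairs to zero with all tautological classes of complementary degree on $X$. It is nonzero because $\pi$ has a multisection. Thus $R^*(X)$ does not satisfy Poincar\'e duality when $g\geq2$ and $2g+n\geq24$.
\end{rem}

\end{document}
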